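\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{stat}{Statement}
\newtheorem{thm}[stat]{Theorem}
\newtheorem{prop}[stat]{Proposition}
\newtheorem{cor}[stat]{Corollary}
\newtheorem{lemma}[stat]{Lemma}

\parskip \smallskipamount

\begin{document}

\title{The domain of attraction of the Stable Web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for coalescing random walks on a one-dimensional lattice to converge to the stable web, or to the web of a general L\'evy process. For a fixed aperiodic step distribution and $1<\alpha\le 2$, it says that the domain of attraction of the stable web is the whole domain of attraction of the stable law. We also show that convergence to the Brownian web in its original topology holds exactly when the tail of the steps is $o(x^{-3})$.
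\end{abstract}

\maketitle

\section{\Large\bf Introduction}

Arratia \cite{A} showed that Brownian motions which start from all points of $\IR$ and coalesce on meeting occupy a locally finite set at each positive time. Fontes, Isopi, Newman and Ravishankar \cite{FINR} let the starting points fill the space-time plane. They realized the result as a random compact set of continuous paths, the Brownian web, and proved that it is the scaling limit of coalescing simple random walks. For walks that can jump over one another, Newman, Ravishankar and Sun \cite{NRS} obtained the same limit under a fifth moment. Belhaouari, Mountford, Sun and Valle \cite{BMSV} showed that a moment of any order above three suffices, and that all moments of order below three are needed. A second moment is enough in the weaker topology of Berestycki, Garban and Sen \cite{BGS}.

Evans, Morris and Sen \cite{EMS} proved local finiteness for coalescing $\alpha$-stable processes with $\alpha>1$. Mountford, Ravishankar and Valle \cite{MRV} then built the stable web, as a collection of paths carrying an age. They proved an invariance principle for symmetric step distributions with $|x|^{1+\alpha}p(x)\to C\in(0,\infty)$, where $1<\alpha<2$. Mountford and Ravishankar \cite{MR} simplified the metric and added the case $\alpha=2$ with finite variance, keeping the same hypothesis for $\alpha<2$. Recently Greven and den Hollander \cite{GH} constructed a L\'evy web on a different space, the continuum hierarchical group.

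Here we find the exact scope of the invariance principle. Let $X$ be a real L\'evy process with $|\IE e^{i\xi X_t}|^2=e^{-t\Psi(\xi)}$. Let $X^n$ be random walks on lattices of mesh $h_n\to0$, whose step distributions may depend on $n$, and let $\tilde X^n$ be independent copies. Put
$$
g=\frac1{2\pi}\int_\IR\frac{d\xi}{1+\Psi(\xi)},\qquad
g_n=\frac1{h_n}\int_0^\infty e^{-t}\,\IP(X^n_t=\tilde X^n_t)\,dt .
$$
We construct the web $\cW$ of $X$ whenever $g<\infty$. Our main result, Theorem \ref{main}, is that the webs $\cW_n$ of the walks satisfy
$$
\cW_n\Rightarrow\cW\qquad\text{if and only if}\qquad X^n\Rightarrow X\ \text{ and }\ g_n\to g .
$$
Moreover, if $X^n\Rightarrow X$ and $X$ is not deterministic, the webs are tight if and only if $g_n$ is bounded, which is impossible when $g=\infty$. We do not identify the limit points that arise when $g<\lim g_n<\infty$.

For a fixed aperiodic step distribution attracted to a stable law of index $\alpha\in(1,2]$, the condition $g_n\to g$ is automatic (Corollary \ref{stable}). This covers every skewness, every slowly varying correction, and infinite variance at $\alpha=2$, with no regularity of the individual probabilities $p(x)$. Our topology is a Hausdorff--Skorohod topology that can be defined without ages. The ages converge as well, and convergence also holds in the metric of \cite{MR} (Proposition \ref{MRmetric}). In the last section we close the gap left in \cite{BMSV}.

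The use of ages and of approximation by finitely many paths comes from \cite{MRV}. Two estimates allow us to drop the hypotheses made there: a density bound that depends only on $g$ and on the growth of $\Psi$, and a bound on the probability that a path avoids a Poisson family of paths.

\section{\Large\bf The Age Process}

We treat the walks and their limits together, and speak of a \emph{system} in both cases.

A \emph{lattice system} is given by $h\in(0,1]$, $v\in\IR$ and a random walk $S$ on $h\IZ$. Either $S$ makes i.i.d.\ steps at the times in $\tau\IZ$, where $\tau\in(0,1]$, or it is compound Poisson, and then we put $\tau=0$. The motion is the cadlag process $X_t=S_t+vt$; the drift allows for centring. The sites at time $t$ are the points of $h\IZ+vt$, and the measure $m_t$ gives mass $h$ to each. In a \emph{L\'evy system}, $X$ is a L\'evy process, $h=\tau=0$, every point is a site and $m_t$ is Lebesgue measure.

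Let $D$ be the difference of two independent copies of $X$, and let $\phi_t(\xi)=\IE e^{i\xi D_t}\in[0,1]$. Define $\Psi$ by $\phi_t=e^{-t\Psi}$ if $\tau=0$, and by $\phi_t=(1-\tau\Psi)^{\lfloor t/\tau\rfloor}$ otherwise. In both cases $\phi_t\ge1-t\Psi$. With $c_\tau=\tau/(e^\tau-1)$ and $c_0=1$, put
\begin{equation}\label{g}
g=\frac1{2\pi}\int_{|\xi|\le\pi/h}\int_0^\infty e^{-t}\phi_t(\xi)\,dt\,d\xi
=\frac1{2\pi}\int_{|\xi|\le\pi/h}\frac{d\xi}{1+c_\tau\Psi(\xi)} .
\end{equation}
This agrees with the definitions in the introduction. We use the term L\'evy system only when $g<\infty$. Then $X_t$ and $D_t$ have densities for $t>0$.

In every system, the density of $D_t$ with respect to $m_0$ is $p_t(x)=\frac1{2\pi}\int_{|\xi|\le\pi/h}\phi_t(\xi)e^{i\xi x}d\xi$. Write $U_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$ and $G_t=\int_0^tp_s\,ds$, so that $g=U_1(0)$. If $H$ is the time at which $D$, started at $x$, hits $0$, then
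\begin{equation}\label{hit}
U_\lambda(x)=U_\lambda(0)\,\IE_xe^{-\lambda H},\qquad G_t(x)\le G_t(0)\,\IP_x(H\le t).
\end{equation}
On a lattice this is the strong Markov property. In a L\'evy system $U_\lambda$ is continuous, and the identity is the classical formula for hitting points \cite[Section II.5]{Be}. Inverting the Laplace transform gives $G_t(x)=\IE_x[G_{t-H}(0);H\le t]$, and hence the inequality.

Since $D_t$ has no atoms in a L\'evy system, the compensation formula shows that $D$ never jumps onto or away from $0$. Independent L\'evy processes have no common jumps. Hence, almost surely,
\begin{equation}\label{nojump}
\text{both copies of $X$ are continuous at every $t>0$ with $D_t=0$ or $D_{t-}=0$.}
\end{equation}

Given a countable set $Z$ of space-time sites, enumerate it and start an independent \emph{free path} from each point. Each particle follows its free path until it meets a particle of lower index, and follows that particle afterwards. This defines coalescing paths $X^{x,s}$, $(x,s)\in Z$. Their law does not depend on the enumeration, is consistent under passing to subsets, and has the Markov property; see \cite{A} and \cite[Section 2]{EMS}. On a lattice it is the law given by the usual graphical construction. As in \cite{MRV}, the \emph{age} of a point $(x,t)$ on one of these paths is
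$$
a(x,t)=t-\inf\{s<t:\ X^{y,s}_t=x\text{ for some }(y,s)\in Z\},
$$
and we call the infimum its \emph{birth time}. A \emph{skeleton} is the set of all sites at rational times in a lattice system, and any countable dense subset of $\IR^2$ in a L\'evy system.

Start particles at time $0$ from nested Poisson processes of intensities $\lambda m_0$. Let $\rho(t)$ be the increasing limit, as $\lambda\to\infty$, of the intensity of the set they occupy at time $t$. The function $\rho$ is nonincreasing. It also bounds the intensity at time $s+t$ when the particles start at time $s$. We use repeatedly that a stationary displacement of a stationary point process preserves its intensity, if multiplicities are counted.

Sharp bounds on $\rho$ are known for reversible walks \cite{BG,HLYZ}. We need a bound that is uniform and requires no symmetry. As in \cite{BG,EMS} we pair particles, but we select the pairs by positive definiteness.

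\begin{prop}\label{density}
For each $A\ge1$ there is $C<\infty$ such that $\rho(t)\le C(1+t^{-2})$ in every system with $g\le A$ and $\Psi(\xi)\le A(1+\xi^2)$. In a L\'evy system, $\rho(t)\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
Fix $\lambda$, and let $\varrho\le\lambda$ be the intensity at some time, a multiple of $\tau$ if $\tau>0$. Put $B=108A$ and suppose $\varrho\ge8AB$. If $\tau>0$, then $\varrho\le 1/h$ and $g\ge(1-e^{-\tau})/h\ge\tau\varrho/2$. So we can always choose $t\in[B/\varrho,2B/\varrho]$, a multiple of $\tau$ if $\tau>0$. Then $At\le1/4$, and $r=2\sqrt{At}$ satisfies $r\ge1/\varrho\ge h$.

For $s\le t$ and $|\xi|\le1/r$ we have $\phi_s(\xi)\ge1/2$. If $x_1,\dots,x_k$ are sites in an interval of length $r$, then $|\sum_je^{i\xi x_j}|^2\ge k^2\cos^2(1/2)\ge\frac34k^2$ for these $\xi$. Since $\phi_s\ge0$ everywhere,
$$
\sum_{j,l}G_t(x_j-x_l)=\frac1{2\pi}\int_0^t\int_{|\xi|\le\pi/h}\phi_s(\xi)\Big|\sum_je^{i\xi x_j}\Big|^2d\xi\,ds\ge\frac{tk^2}{9r}.
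$$
Also $G_t(0)\le e^tg\le3A$. If $k\ge k_0:=54Ar/t$, the diagonal terms contribute at most $tk^2/(18r)$. Some pair then has $G_t(x_j-x_l)\ge t/(18r)$, and by \eqref{hit} it meets within time $t$ with probability at least $1/k_0$.

Cut the line into cells of length $r$, with an independent uniform shift. In each cell remove such pairs, by a translation invariant rule, until fewer than $k_0$ points remain. The unpaired points have intensity at most $k_0/r\le\varrho/2$, so the pairs have intensity at least $\varrho/4$. After a further time $t$ the intensity is therefore at most $\varrho(1-1/(4k_0))$. As $k_0\le C\sqrt\varrho$, the quantity $\varrho^{-1/2}$ has increased by at least $c/\varrho\ge c't$. Here the constants depend only on $A$.

Repeat this step, from time $0$, until the intensity falls below $8AB$. A step that begins at time $u_0$ with intensity $\varrho$ has $c'u_0\le\varrho^{-1/2}$. Every time $u$ in that step thus satisfies $u\le u_0+2B/\varrho\le C\varrho^{-1/2}$, and the intensity at time $u$ is at most $C^2u^{-2}$. Letting $\lambda\to\infty$ gives the bound.

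In a L\'evy system $f(x)=\IE_xe^{-H}$ is continuous, with $f(0)=1$ and $f(x+y)\ge f(x)f(y)$. So for each $r$ there are $t,q>0$ such that any two points within distance $r$ meet by time $t$ with probability at least $q$. If $\rho$ had a limit $\varrho>0$, pairing in cells of length $2/\varrho$ would reduce $\rho$ by at least $q\varrho/4$ in every period $t$. This is impossible.
\end{proof}

\begin{lemma}\label{capture}
At time $s$, start particles from a Poisson process of intensity $\lambda m_s$, and one more from a given site. The probability that the extra particle has met none of the others by time $s+t$ is at most $\rho(t)/\lambda$.
\end{lemma}

\begin{proof}
The probability $q$ in question does not depend on the site. By the Mecke formula, the Poisson points that have met no other Poisson point by time $s+t$ have intensity $\lambda q$. They occupy distinct positions at that time, so $\lambda q\le\rho(t)$.
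\end{proof}

Apply the lemma to auxiliary nested Poisson processes at time $s$, and let $\lambda\to\infty$. We obtain the following for any countable $Z$:
\begin{equation}\label{cover}
\parbox{0.85\textwidth}{the positions at time $s+t$ of the paths started by time $s$ lie in a stationary set of intensity at most $\rho(t)$, which is independent of the later motion.}
\end{equation}

Put $\omega_T(R)=\sup_s\IP(\sup_{0\le u\le T}|X_{s+u}-X_s|>R)$. A family of systems is \emph{admissible} if, uniformly over the family, $\rho(t)$ is bounded for each $t>0$, and $\omega_T(R)\to0$ as $R\to\infty$ for each $T$. A single system is admissible, by the bound $\rho\le1/h$ or by Proposition \ref{density}.

\begin{lemma}\label{enter}
Fix $L$ and $T$. Uniformly in $s$ and over an admissible family,
$$
V(R)=\int_{|x|>R}\IP\big(X^{x,s}\text{ visits }(-L,L)\text{ during }[s,s+T]\big)\,m_s(dx)
$$
is bounded for $R\in\IR$ and tends to $0$ as $R\to\infty$.
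\end{lemma}

\begin{proof}
Choose $L'$ with $\omega_T(L'-L)\le1/2$. By the strong Markov property, the probability in the integral is at most $2\IP(|X^{x,s}_{s+T}|\le L')$. Fubini's theorem gives $V(R)\le2(2L'+1)\,\omega_T(R-L')$.
\end{proof}

\begin{cor}\label{finite}
Almost surely, for all $s<t\le T$ and $L$, the paths that start by time $s$ and visit $(-L,L)$ during $[t,T]$ occupy finitely many positions at time $t$. In a L\'evy system all ages are finite.
\end{cor}

\begin{proof}
By \eqref{cover} and Lemma \ref{enter}, the expected number of positions is at most $C\rho(t-s)$, with $C$ depending on $L$ and $T-t$. It suffices to consider rational parameters. For the second claim let $s\to-\infty$.
\end{proof}

\section{\Large\bf Topology}

An \emph{aged path} is a triple $(b,\gamma,a)$, usually denoted just by $\gamma$. Here $b\in[-\infty,\infty)$, and $\gamma$ and $a$ are cadlag functions on the open interval $(b,\infty)$, with values in $\IR$ and $(0,\infty]$. Its \emph{code} is the function
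$$
\hat\gamma(t)=e^{-|t|}\,\big(1-e^{-(t-b)}\big)\,\frac{(1,\ \gamma(t),\ e^{-a(t)})}{1+\gamma(t)^2}\quad(t>b),\qquad\hat\gamma(t)=0\quad(t\le b).
$$
Codes belong to the space $\cD$ of cadlag functions $\IR\to\IR^3$ that vanish at $\pm\infty$. The time change $\tanh$ identifies $\cD$ with a closed subset of the Skorohod space on $[-1,1]$. We give it the usual complete $J_1$ metric \cite[Section 12]{Bi}, which is dominated by the uniform distance. The nonempty compact subsets of $\cD$ form a Polish space under the Hausdorff metric.

A code determines its path. Moreover, $\hat\gamma_n\to\hat\gamma$ if and only if $b_n\to b$ and $(\gamma_n,a_n)\to(\gamma,a)$ in the $J_1$ topology on every compact subinterval of $(b,\infty)$ whose endpoints are continuity points. We then write $\gamma_n\to\gamma$. Paths that start late or stay far away are close to the zero function.

For a countable set $Z$ of starting points, let $W(Z)$ be the uniform closure of the set consisting of $0$ and the codes of the paths from $Z$, with ages computed within $Z$. The \emph{web} of a system is $\cW=W(Z)$ for a skeleton $Z$. We write $\cW^\circ$ for the web without ages, obtained by deleting the third coordinate of each code.

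\begin{prop}\label{approx}
Given an admissible family and $\epsilon>0$, there are finitely many rational times and constants $\lambda,R$ with the following property. Let $Q$ consist of independent Poisson processes of intensity $\lambda m_s$ on $[-R,R]$, one at each of these times $s$. Then for every system in the family and every skeleton $Z$, with probability at least $1-\epsilon$, the sets $W(Z\cup Q)$ and $W(Q)$ are within Hausdorff distance $\epsilon$ in the uniform norm.
\end{prop}

\begin{proof}
Take a small rational $\delta>0$, a large $T=J\delta$ with $J$ an integer, and a large $L$. Put $s_j=j\delta$ and $\kappa=\delta+e^{-T}+1/L$. The times of $Q$ are $s_{j+1}$ for $-J\le j\le J-2$. Let $\mathcal G$ be the following event:
\begin{quote}
for each such $j$, every path that starts by time $s_j$ and visits $(-L,L)$ during $[s_{j+2},T]$ coincides, from time $s_{j+2}$ on, with a path of $Q$ started at time $s_{j+1}$.
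\end{quote}
To bound the probability that $\mathcal G$ fails, first extend the Poisson process at time $s_{j+1}$ to the whole line. Consider the positions at time $s_{j+1}$ of the paths started by time $s_j$. Count those which go on to visit $(-L,L)$ by time $T$ and have not joined a path of this Poisson process by time $s_{j+2}$. By \eqref{cover} and Lemmas \ref{capture} and \ref{enter}, for any $R'>0$ the count has mean at most
$$
\rho(\delta)\big((2R'+1)\rho(\delta)/\lambda+V(R')\big),
$$
where $V$ refers to time intervals of length $2T$. The expected number of Poisson points outside $[-R,R]$ whose paths visit $(-L,L)$ by time $T$ is at most $\lambda V(R)$. Choosing $R'$, then $\lambda$, then $R$, we get $\IP(\mathcal G)\ge1-\epsilon$ throughout the family.

We show that the distance is $O(\kappa)$ on $\mathcal G$, with an absolute constant. Let $\gamma$ be a path from $Z\cup Q$ started at time $b$, and let $j\ge-J$ be minimal with $b\le s_j$. Call $t$ \emph{relevant} if $t\in[s_{j+2},T]$ and $|\gamma(t)|<L$. At all other times $|\hat\gamma(t)|=O(\kappa)$. So if there is no relevant time, $\hat\gamma$ is close to $0$.

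Otherwise $\gamma$ agrees from time $s_{j+2}$ on with a path $\gamma'$ of $Q$ started at $s_{j+1}$. The code of $\gamma'$ is also $O(\kappa)$ at times that are not relevant. At a relevant time $t$ the positions agree, and the factors $e^{-|t|}(1-e^{-(t-b)})$ of the two paths differ by $O(\kappa)$. It remains to compare the birth times $\beta$ and $\beta'$ of $(\gamma(t),t)$ in $Z\cup Q$ and in $Q$. Some path through this point starts at a time which is at most $b$ and at most $\max(\beta,-T)+\delta$. Applying $\mathcal G$ to that path gives
$$
\beta\le\beta'\le\max(\beta,-T)+3\delta .
$$
Hence $e^{-|t|}|e^{-(t-\beta)}-e^{-(t-\beta')}|=O(\kappa)$, and the two codes are uniformly within $O(\kappa)$. The same comparison of birth times shows that the code of a path of $Q$ changes by $O(\kappa)$ when its ages are computed in $Z\cup Q$.
\end{proof}

\begin{prop}\label{web}
In every system $\cW$ is almost surely a compact subset of $\cD$, and its law does not depend on the skeleton. Almost surely, each nonzero element of $\cW$ is the code of an aged path $(b,\gamma,a)$ with the following property: for every $t>b$, it coincides on $[t,\infty)$ with a skeleton path started before $t$.
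\end{prop}

\begin{proof}
Consider first a L\'evy system. Add a point $z=(x,s)$ to the skeleton $Z$, and choose $z_k\in Z$ tending to $z$. By \eqref{hit} and the continuity of $U_1$, the merging time of the paths from $z_k$ and $z$ tends to $s$ in probability, and so almost surely along a subsequence. Thus adding $z$ changes no birth time, and its code is a uniform limit of codes from $Z$. It follows that $W(Z\cup Z')=W(Z)$ almost surely, for any countable $Z'$ independent of the motion. In particular the skeleton does not matter. In a lattice system $Q\subset Z$, so in both cases $W(Z\cup Q)=\cW$.

By Proposition \ref{approx}, $\cW$ is almost surely within arbitrarily small uniform distance of finite subsets of $\cD$. It is therefore contained in $\cD$, and is compact even for the uniform norm.

Suppose that the codes of skeleton paths $\gamma_k$ converge uniformly to $f$, and that $f(t_0)\ne0$. Then $\gamma_k(t_0)$ is bounded and, along a subsequence, $b_k\to b<t_0$. By Corollary \ref{finite}, for each $t\in(b,t_0]$ the positions $\gamma_k(t)$, with $k$ large, take finitely many values. A diagonal argument gives a subsequence whose restrictions to $[t,\infty)$ are eventually constant, for every $t>b$. These restrictions define the required path.
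\end{proof}

{\it Remark:} It follows that two paths of $\cW$ that meet stay together. The birth time of a point is the smallest starting time of a path of $\cW$ through it, the minimum being attained by compactness. So $\cW^\circ$ determines $\cW$. In a lattice system $\cW$ contains the walks from all sites at all real times. For a stable process with $1<\alpha<2$, the skeleton paths and their ages are those from which the stable web of \cite{MRV} is built.

\section{\Large\bf Convergence in Distribution}

Consider lattice systems with $h_n,\tau_n\to0$, motions $X^n$, constants $g_n$ and webs $\cW_n$. Let $X$ be a L\'evy process that is not deterministic. We write $X^n\Rightarrow X$ for convergence in the $J_1$ topology.

\begin{thm}\label{main}
{\rm(i)} Suppose $X^n\Rightarrow X$. Then $\liminf g_n\ge g$. Each of the sequences $(\cW_n)$ and $(\cW_n^\circ)$ is tight if and only if $\sup_ng_n<\infty$. In particular, if $g=\infty$, no subsequence is tight.

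{\rm(ii)} Suppose $g<\infty$, and let $\cW$ be the web of $X$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cW_n\Rightarrow\cW$;
\item[(b)] $\cW_n^\circ\Rightarrow\cW^\circ$;
\item[(c)] $X^n\Rightarrow X$ and $g_n\to g$.
\end{enumerate}
\end{thm}

Suppose for the moment that $X^n\Rightarrow X$. Then $\Psi_n\to\Psi$ locally uniformly, and Fatou's lemma in \eqref{g} gives $\liminf g_n\ge g$. Each $\Psi_n$ has the form $\int(1-\cos\xi y)\,\nu_n(dy)$, so $\sqrt{\Psi_n}$ is subadditive and $\Psi_n(\xi)\le(1+|\xi|)^2\sup_{[-1,1]}\Psi_n$. By Proposition \ref{density}, if $\sup g_n<\infty$, then these systems and the L\'evy system of $X$ form an admissible family.

We next study finitely many paths. Fix $R>0$ and times $s_1,\dots,s_k$. Let $Y^n_i$ be independent free paths, with $Y_i^n$ started at time $s_i$ from a uniformly chosen site in $[-R,R]$. Let $H^n_{ij}\in[s_i\vee s_j,\infty]$ be the first meeting time of $Y^n_i$ and $Y^n_j$. Define $Y_i$ and $H_{ij}$ in the same way for $X$.

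\begin{lemma}\label{meet}
Suppose $X^n\Rightarrow X$ and $g_n\to g'\le\infty$. If $g'=\infty$, then $H^n_{ij}\to\infty$ in probability. If $g<\infty$, every limit in law $(Y_i,H'_{ij})$ of a subsequence of $(Y_i^n,H^n_{ij})$ satisfies
$$
H'_{ij}\ge H_{ij},\qquad \IE e^{-H'_{ij}}=\frac g{g'}\,\IE e^{-H_{ij}} .
$$
Almost surely, the finite $H'_{ij}$ with $i<j$ are distinct, and none is a starting time or a jump time of any $Y_l$.
\end{lemma}

\begin{proof}
Say $s=s_j\ge s_i$, and let $\mathbf e$ be an independent exponential time of mean one. Then $D^n_{\mathbf e}$ has density $U^n_1$. Averaging \eqref{hit} over the starting point of $Y_j^n$ gives
$$
\IE e^{-(H^n_{ij}-s)}=(1+O(\tau_n))\,\frac{\IP(|Y^n_i(s)+D^n_{\mathbf e}|\le R)}{g_n\,m^n_s([-R,R])},
$$
where $D^n$ is independent of $Y^n_i$. This proves the first claim. If $g<\infty$, the same formula holds for $X$. The numerators converge because $Y_i(s)$ has no atoms, and the identity for the expectations follows.

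Realize the convergence almost surely. If $H'_{ij}<\infty$, then $Y_i-Y_j$ or its left limit vanishes at that time, since the two paths have no common jump. By \eqref{nojump} both paths are continuous there, and they are equal. So $H'_{ij}\ge H_{ij}$, and the law of $H'_{ij}$ has no finite atom.

For $l\ne i,j$, the path $Y_l$ is independent of $(Y_i,Y_j,H'_{ij})$. It has no fixed jumps and its marginals have no atoms. Hence it neither jumps nor equals $Y_i$ at time $H'_{ij}$, which gives $H'_{ij}\ne H'_{il}$. Finally, times with disjoint pairs of indices are independent, so they too are distinct.
\end{proof}

\begin{cor}\label{fdd}
Suppose $X^n\Rightarrow X$, and let $Q_n$ and $Q$ be the Poisson sets of Proposition \ref{approx} for $X^n$ and $X$. If $\sup g_n<\infty$, then $W(Q_n)$ is tight. If $g_n\to g<\infty$, the aged paths from $Q_n$ and their merging times converge jointly in law to those from $Q$.
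\end{cor}

\begin{proof}
The numbers of points at the various times converge in law, and we condition on them. The coalescing paths are then obtained by going through the finite $H^n_{ij}$ in increasing order. If neither $i$ nor $j$ has yet been removed, the larger index is removed, and all particles following its free path switch to the other one. The birth time along a path is the smallest starting time in its current cluster.

Pass to a subsequence as in Lemma \ref{meet}, and realize the convergence almost surely. On a bounded time interval whose endpoint is not one of the $H'_{ij}$, the same switches occur in the same order for all large $n$. Their times converge to distinct continuity times of all the $Y_l$. Hence positions and birth times converge jointly in the $J_1$ topology, and the codes converge. This proves tightness. If $g'=g$, the lemma forces $H'_{ij}=H_{ij}$, which identifies the limit.
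\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Sufficiency.} Suppose $X^n\Rightarrow X$ and $\sup g_n<\infty$. By Proposition \ref{approx}, $\cW_n$ is within $\epsilon$ of the tight sequence $W(Q_n)$, outside probability $\epsilon$. Since $\epsilon$ is arbitrary and the space is complete, $(\cW_n)$ is tight. If also $g_n\to g$, then $W(Q_n)\Rightarrow W(Q)$, and $W(Q)$ approximates $\cW$ in the same sense. So (c) implies (a), by \cite[Theorem 3.2]{Bi}. Deleting the ages is continuous, so tightness passes to $(\cW_n^\circ)$, and (a) implies (b).

{\it Tightness requires $g_n$ to be bounded.} Suppose that $X^n\Rightarrow X$, that $g_n\to\infty$ along a subsequence, and that $(\cW^\circ_n)$ is tight. There is a compact set $\mathcal K$ of codes with $\IP(\cW_n^\circ\subset\mathcal K)\ge1/2$ for all $n$. Put
$$
\Delta_\delta f=\min\{|f(1)-f(1-\delta)|,\ |f(1+\delta)-f(1)|\}.
$$
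By compactness $\sup_{f\in\mathcal K}\Delta_\delta f\to0$ as $\delta\to0$ \cite[Theorem 12.4]{Bi}.

There is $y\ne0$ such that each neighbourhood of $y$ is charged by $X_\delta$ for all small $\delta$. Indeed, any $y$ will do if $X$ has a Gaussian part, and otherwise we take $y$ in the support of the L\'evy measure. Let $Y$ be a free path of $X$ started uniformly in $[-1,1]$ at time $0$, and let $x$ be in the support of $Y(1)$. For small $\delta$, the triple $(Y(1-\delta),Y(1),Y(1+\delta))$ is close to $(x,x+y,x+2y)$ with positive probability. So there is $c>0$ with $\IP(\Delta_\delta\hat Y>c)>0$ for all small $\delta$.

Fix such a $\delta$ for which also $\sup_{\mathcal K}\Delta_\delta\le c$. Start $k$ walkers at time $0$ from independent uniform sites in $[-1,1]$. By Lemma \ref{meet}, with probability tending to one they follow independent free paths up to time $2$. For large $k$, and then large $n$ in the subsequence, one of their codes lies outside $\mathcal K$ with probability greater than $1/2$. This contradiction completes the proof of (i).

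{\it Condition {\rm(b)} implies $X^n\Rightarrow X$.} For $s<0$ let $\zeta^s$ be the set of positions at time $0$ of the paths of $\cW$ with $b\le s$. This set is nonempty and stationary, has finite intensity, and increases with $s$. Fix a continuity point $s$ of the intensity. Then almost surely every point of $\zeta^s$ lies on a skeleton path started before $s$. By stationarity, $\zeta^s$ has a unique point $x^*$ nearest to $0$; let $\gamma^*$ be such a skeleton path through it. Since $x^*$ is determined by the motion up to time $0$, the increments of $\gamma^*$ after time $0$ form a copy of $X$.

Select $\gamma_n$ from $\cW_n^\circ$ in the same way, breaking ties to the right. Its increments after time $0$ form a copy of $X^n$. Realize the convergence in (b) almost surely. All codes in $\cW^\circ$ are continuous at time $0$, and $\gamma^*$ is a limit of paths of $\cW^\circ_n$ started before $s$. Hence $\limsup|\gamma_n(0)|\le|x^*|$. Every limit point of $\hat\gamma_n$ is therefore the code of a path of $\cW^\circ$ with $b\le s$ and $|\gamma(0)|\le|x^*|$. Such a path agrees with $\gamma^*$ on $[0,\infty)$. Thus $\gamma_n\to\gamma^*$ on $[0,\infty)$, and $X^n\Rightarrow X$.

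{\it Condition {\rm(b)} implies $g_n\to g$.} Otherwise $g_n\to g'>g$ along a subsequence. Start two walkers at time $0$ from independent uniform sites in $[-1,1]$, and take a joint limit of $\cW_n^\circ$, their free paths and their meeting time. The limit of $\cW_n^\circ$ contains two paths equal to $Y_1$ and $Y_2$ on $(0,H'_{12})$. By Lemma \ref{meet}, $0<H_{12}<H'_{12}$ with positive probability. On this event the two paths meet at time $H_{12}$ and differ at the rational times in $(H_{12},H'_{12})$. This contradicts Proposition \ref{web}.
\end{proof}

We now specialize to a fixed step distribution $p$ on $\IZ$. We call $p$ \emph{aperiodic} if it is not concentrated on a coset of a proper subgroup. Let $S$ be its random walk, either in discrete time or with jumps at rate one. Let $X^n_t=(S_{nt}-\mu_nt)/a_n$, where $a_n\to\infty$ and $\mu_n\in\IR$.

\begin{cor}\label{stable}
Let $p$ be aperiodic, and let $X$ be a nondeterministic stable process of index $\alpha$, with any skewness. If $1<\alpha\le2$, then $\cW_n\Rightarrow\cW$ if and only if $X^n\Rightarrow X$. If $\alpha\le1$ and $X^n\Rightarrow X$, then no subsequence of $(\cW_n)$ is tight.
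\end{cor}

By the functional stable limit theorem, the first statement applies to every aperiodic $p$ in the domain of attraction of a stable law of index $\alpha\in(1,2]$, with $\mu_n=n\sum_xxp(x)$.

\begin{proof}
Here $\Psi(\xi)=c|\xi|^\alpha$, so $g<\infty$ exactly when $\alpha>1$. It remains to show that in this case $X^n\Rightarrow X$ implies $g_n\to g$. We have $\Psi_n(\xi)=nf(\xi/a_n)$, where $f=1-|\hat p|^2$ in discrete time and $f=2(1-\operatorname{Re}\hat p)$ in continuous time. By aperiodicity, $f$ is positive on $(0,\pi]$.

Since $a_{n+1}/a_n\to1$ and $\Psi_n\to\Psi$ locally uniformly, $f$ is regularly varying at $0$ with index $\alpha$. Fix $\alpha'\in(1,\alpha)$. Potter's bounds \cite[Theorem 1.5.6]{BGT} and the positivity of $f$ give $\Psi_n(\xi)\ge c'|\xi|^{\alpha'}$ for $1\le|\xi|\le\pi a_n$ and large $n$. Now apply dominated convergence in \eqref{g}.
\end{proof}

{\it Remark:} When $p$ depends on $n$, the condition $g_n\to g$ is a real restriction. Take discrete time steps uniform on $\{-M_n,\dots,M_n\}$, with variance $\sigma_n^2$, and rescale time by $n$ and space by $\sigma_n\sqrt n$. Then $X^n$ always converges to Brownian motion. In \eqref{g}, the time before the first step contributes $(1+o(1))\sigma_n/\sqrt n$, and the rest tends to $g$ by dominated convergence. So the webs are tight exactly when $M_n=O(\sqrt n)$, and they converge to the web of Brownian motion exactly when $M_n=o(\sqrt n)$.

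Finally we treat the metric of \cite{MR}. For a point on a path of a web, put
$$
F(x,t)=\max\{|x|,\ |t|,\ -\log_2a(x,t)\},
$$
and let $\Lambda_r=\{F\le r\}$. Call a point of $\Lambda_r$ \emph{initial} if no path through it has visited $\Lambda_r$ earlier. Let $\Pi_r\cW$ be the set of aged trajectories that run from the initial points up to time $r$. By Corollary \ref{finite} this set is finite, and every point of $\Lambda_r$ lies on one of its elements. The distance of \cite{MR} is
$$
\int_1^\infty e^{-r}\big(d(\Pi_r\cW,\Pi_r\cW')\wedge1\big)\,dr .
$$
Here $d$ is the Hausdorff distance built on the Skorohod distance between functions on compact intervals, the time changes being allowed to move the endpoints. We keep our definition of age; in discrete time, \cite{MR} delays its jumps by half a step.

\begin{prop}\label{MRmetric}
Under condition {\rm(c)} of Theorem \ref{main}, $\cW_n\Rightarrow\cW$ for this distance too.
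\end{prop}

\begin{proof}
Apply Proposition \ref{approx} with $\epsilon=1/k$, obtaining sets $Q_n^k$ and events $\mathcal G^k_n$. Consider $\cW_n$ together with, for all $k$, the paths from $Q^k_n$, their merging times and the indicator of $\mathcal G_n^k$. Every subsequence has a further subsequence along which these converge jointly, and we realize the convergence almost surely. Almost surely there are infinitely many $k$ such that $\mathcal G^k_n$ holds for all large $n$. The merging times converge by Corollary \ref{fdd}. Therefore:
\begin{enumerate}
\item[(M)] if paths $\gamma_n,\gamma_n'$ of $\cW_n$ converge to $\gamma,\gamma'$, and $\gamma(u)=\gamma'(u)$ for some $u>b\vee b'$, then $\gamma_n$ and $\gamma_n'$ merge by time $u+o(1)$.
\end{enumerate}

It suffices to show that $d(\Pi_r\cW_n,\Pi_r\cW)\to0$ for all but countably many $r$. We exclude the local minimum values of $F$ along the skeleton paths of $\cW$. We also exclude the values $|t|$, $F(t)$ and $F(t-)$ at the times $t$ when such a path or its age jumps, or when it merges with another. For the remaining $r$, along any path of $\cW$:
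\begin{enumerate}
\item[(N)] if $F(t)\wedge F(t-)\le r$, then $F<r$ at continuity times arbitrarily close to $t$.
\end{enumerate}

Let $(x_n,t_n)$ be initial points of $\cW_n$, and let $\gamma_n$ be a path through $(x_n,t_n)$ with the earliest starting time. Then $b_n\le t_n-2^{-r}$, and the age of $\gamma_n$ does not jump up to and including time $t_n$. Along a subsequence, $\gamma_n\to\gamma$ and $t_n\to t>b$. Along $\gamma$ we have $F(t)\wedge F(t-)\le r$, and $F>r$ on $(b,t)$ by (N). There are two cases. Either the aged path $\gamma$ is continuous at $t$ and $F(t)=r$, or $F(t-)>r>F(t)$ and $t_n$ is the corresponding jump time of $\gamma_n$. In both cases $t<r$, and the trajectories from $(x_n,t_n)$ converge to the one from $(\gamma(t),t)$.

The time $t$ is not a merging time of $\gamma$. In the first case this follows from the choice of $r$. In the second case it is the position that jumps, and \eqref{nojump} applies. So any path $\gamma'$ through $(\gamma(t),t)$ agrees with $\gamma$ slightly before $t$. If $\gamma'$ had visited $\Lambda_r$ earlier, then by (M) and (N) its approximations would pass through $(x_n,t_n)$ after visiting $\Lambda_r$. This is impossible, so $(\gamma(t),t)$ is initial.

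Conversely, let $(x,t)$ be an initial point of $\cW$, let $\gamma$ pass through it, and let $\gamma_n\to\gamma$. By (N) we have $t<r$, and $\gamma_n$ visits $\Lambda_r$ at times tending to $t$. These points lie on elements of $\Pi_r\cW_n$. By what we have just shown, their subsequential limits are elements of $\Pi_r\cW$ that start by time $t$. They agree with $\gamma$ after $t$, hence also at $t$, and so they start at $(x,t)$.
\end{proof}

\section{\Large\bf The Brownian Case}

Our topology gives little weight to the first moments of a path. The topology of \cite{FINR} does not discount them. Its paths are continuous maps $[b,\infty)\to[-\infty,\infty]$. They converge when the starting times converge and the functions $\tanh\gamma$, extended as constants before $b$, converge locally uniformly. Compact sets of paths carry the Hausdorff metric.

Let $p$ be aperiodic, with mean zero and variance $\sigma^2<\infty$, and let $\zeta$ have law $p$. Start discrete time coalescing walks from all points of $\IZ^2$, interpolate them linearly, and rescale space by $\sigma\sqrt n$ and time by $n$. Let $\cX_n$ be the closure of the resulting set of paths. It is almost surely compact \cite{NRS}. The proof below refines the multiscale argument of \cite{BMSV}.

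\begin{thm}\label{brown}
The sets $\cX_n$ converge in law to the Brownian web if and only if $x^3\,\IP(|\zeta|>x)\to0$ as $x\to\infty$. In particular a finite third moment suffices.
\end{thm}

\begin{proof}
{\it Necessity.} If the condition fails, then $\IP(|\zeta|>\sqrt n)\ge cn^{-3/2}$ for infinitely many $n$. The rescaled unit square contains of order $n^{3/2}$ sites, whose steps are independent. With probability bounded below, some path from this square moves by $1/\sigma$ in time $1/n$. So $(\cX_n)$ is not tight.

{\it Tightness.} We work in unscaled units. Fix $L\ge1$ and $\epsilon\le1$, take $\delta\le1/4$, and choose $K$ with $2\delta n\le2^K<4\delta n$. For $0\le k\le K$ put
$$
\epsilon_k=\frac\epsilon{40}\big(2^{-k/12}+2^{-(K-k)/12}\big),\qquad y_k=\epsilon_k\sqrt n,
$$
so that $\sum_k\epsilon_k\le\epsilon$. A \emph{segment of level} $k$ is the trajectory during $[i2^k,(i+4)2^k]$ of a walker that started by time $(i-1)2^k$, where $i\in\IZ$. For $k=0$ we allow all walkers present at time $i$. For a walker started at time $t_0$, put $u_0=t_0$ and $u_k=2^k(\lceil t_0/2^k\rceil+1)$ for $k\ge1$. Its segments of level $k$ beginning at the times $u_k$, $0\le k\le K$, overlap consecutively and cover $[t_0,t_0+2^K]$.

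Call a segment of level $k$ \emph{bad} if it begins in $[-(L+2)n,(L+2)n]$, and its range has length greater than $y_k$ and meets $[-(L+1)\sqrt n,(L+1)\sqrt n]$. The strong Markov property at the first exit from $[-y,y]$ and Kolmogorov's inequality give
$$
\IP\Big(\max_{j\le m}|S_j|>3y\Big)\le m\,\IP(|\zeta|>y)+(\sigma^2m/y^2)^2 .
$$
Put $\eta_n=\sup\{x^3\IP(|\zeta|>x):x\ge\min_ky_k/6\}$. This tends to $0$, because $y_k\ge\epsilon n^{5/12}/40$. The length $O_k$ of the range of a walk of $4\cdot2^k$ steps thus satisfies
$$
\IP(O_k>y)\le C\big(2^k\eta_ny^{-3}+4^ky^{-4}\big)\qquad(y\ge y_k).
$$
At a given time, the starting points of segments of level $k$ have density at most $C2^{-k/2}$. This follows from Proposition \ref{density}, applied at time $1$ to the system rescaled with $n=2^k$; see also \cite{BG}. There are at most $Cn2^{-k}$ starting times to consider. So the expected number of bad segments is at most
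\begin{align*}
C\sum_{k=0}^Kn2^{-3k/2}\,\IE\big[\sqrt n+O_k;\,O_k>y_k\big]
&\le C\sum_{k=0}^K\Big(\eta_n2^{-k/2}\epsilon_k^{-3}+(2^k/n)^{1/2}\epsilon_k^{-4}\Big)\\
&\le C\big(\eta_n\epsilon^{-3}+\sqrt\delta\,\epsilon^{-4}\big).
\end{align*}
In the last step we used $40\epsilon_k\ge\epsilon2^{-k/12}$ for the first term and $40\epsilon_k\ge\epsilon2^{-(K-k)/12}$ for the second. The constants depend only on $L$ and $p$.

Suppose that no segment is bad. Consider a trajectory of duration $2^K$ that starts at an integer time in $[-Ln,Ln]$ and meets $[-L\sqrt n,L\sqrt n]$. Working outwards from a segment that meets this interval, we see that its segment of level $k$ has range of length at most $y_k$, for every $k$. Its whole range therefore has length at most $\epsilon\sqrt n$. Letting $n\to\infty$ and then $\delta\to0$ gives equicontinuity in probability in the compactified plane. Tightness follows from the Arzel\`a--Ascoli theorem.

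{\it Identification.} Let $\Phi$ send a path of \cite{FINR} to its code without age, positions $\pm\infty$ being sent to $0$. This map is continuous. By the estimate just proved, the distance between $\Phi(\cX_n)$ and $\cW_n^\circ$ tends to $0$ in probability. So by Corollary \ref{stable}, every limit point $\cX$ has $\Phi(\cX)$ distributed as the web $\cW^\circ$ of Brownian motion. The image of the Brownian web under $\Phi$ has the same law, since it is the closure of the same skeleton.

By Proposition \ref{web}, a nonzero element of $\cW^\circ$ has at most one preimage under $\Phi$. The preimages of $0$ are the constant paths at $\pm\infty$. These all belong to $\cX$ and to the Brownian web, as limits of paths started far away. Thus each of the two sets is the full preimage of its image, and they have the same law.
\end{proof}

\end{document}
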